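\documentclass{article}

\title{Cubic supercongruences under framing, with applications to factorial ratios and infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\maketitle

\begin{abstract}
Schwarz, Vologodsky and Walcher proved that the framing transformation of sequences preserves two-term congruences modulo $p^{2r}$. We determine exactly when a framed sequence satisfies these congruences modulo $p^{3r}$. This solves M\"uller's problem of identifying the sequences all of whose framings do so. As applications we prove two conjectures of Bala, one on a factorial ratio and one on an infinite product, and we correct a theorem of M\"uller on rational generating functions.
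\end{abstract}

\section{Introduction}

Let $s$ be a positive integer. Integers $a_1,a_2,\ldots$ form an \emph{$s$-sequence} if
\begin{equation}\label{eq:mobius}
\frac{1}{n^s}\sum_{d\mid n}\mu(n/d)\,a_d\in\Z
\end{equation}
for every $n\ge1$, where $\mu$ denotes the M\"obius function. By \cite[Prop.~11]{AZ}, this is the same as requiring
\begin{equation}\label{eq:local}
a_{mp^r}\equiv a_{mp^{r-1}} \bmod p^{sr}\qquad(m,r\ge1)
\end{equation}
for every prime $p$. A sequence of $p$-adic integers that obeys \eqref{eq:local} for one given prime will be called an \emph{$s$-sequence at $p$}. For $s=1$ these are the Gauss congruences. For $s=2$ and $s=3$ they are supercongruences, and in mirror symmetry they express the integrality of open and closed instanton numbers \cite{KSV,SVW}.

To a sequence $a=\{a_n\}_{n\ge1}$ we attach the power series
\begin{equation*}
A(x)=\sum_{n\ge1}a_nx^n,\qquad L(x)=\sum_{n\ge1}\frac{a_n}{n}x^n,\qquad F(x)=\exp L(x).
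\end{equation*}
Each of them determines $a$.

\begin{definition}
For an integer $\nu$, the \emph{$\nu$-th framing} of $a$ is the sequence
\begin{equation}\label{eq:framing}
a^{(\nu)}_n=[x^n]\,A(x)F(x)^{\nu n}.
\end{equation}
Thus $a^{(0)}=a$. Differentiating $F^{\nu n}$ shows that $a^{(\nu)}_n=\nu^{-1}[x^n]F(x)^{\nu n}$ when $\nu\ne0$.
\end{definition}

The name comes from open topological string theory \cite{AKV}. Schwarz, Vologodsky and Walcher \cite{SVW} proved that every framing of a $2$-sequence is again a $2$-sequence, up to a sign $(-1)^{\nu n}$ that matters only at the prime $2$. Garoufalidis, Kucharski and Su{\l}kowski \cite{GKS} noticed that certain $2$-sequences attached to twist knots become $3$-sequences after multiplication by a positive integer. They called this \emph{improved integrality}, and we use the same term for arbitrary sequences.

Framing does not preserve $3$-sequences in general. M\"uller \cite{Mu} posed the problem of identifying the $2$-sequences all of whose framings are $3$-sequences, and studied it for rational $A(x)$. We solve this problem with no hypothesis on $A(x)$.

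\begin{definition}
A sequence $a$ is \emph{stable at $p$} if $a^{(\nu)}$ is a $3$-sequence at $p$ for every $\nu\in\Z$.
\end{definition}

\subsection{Notation}

The letter $p$ always denotes a prime, $\Z_p$ the ring of $p$-adic integers and $\ord_p$ the $p$-adic valuation. We write $[x^n]G$ for the coefficient of $x^n$ in a Laurent series $G$, and $\CT[G]$ for its constant term. We put $\theta=x\,d/dx$, so that $\CT[\theta G]=0$. For $\lambda\in\Q_p$, the power $F^\lambda$ means $\exp(\lambda L)$. The group of $m$-th roots of unity in $\overline{\Q}_p$ is $\mu_m$. By convention, $a_{n/p}=0$ when $p\nmid n$.

\subsection{First examples}

\begin{example}
If $a_n=1$ for all $n$, then $F=(1-x)^{-1}$ and $a^{(\nu)}_n=\binom{(\nu+1)n-1}{n-1}$. This sequence is stable at every $p\ge5$, a fact which is a form of the classical congruence of Jacobsthal and Kazandzidis.
\end{example}

\begin{example}\label{ex:trinomial}
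Let $F=(1+x+x^2)^3$. Then $a_n=-6$ if $3\mid n$, and $a_n=3$ otherwise. So $a$ is a $2$-sequence and $3a$ is a $3$-sequence. However,
\begin{equation*}
a^{(1)}_5-a^{(1)}_1=9828-3=3\cdot5^2\cdot131,
\end{equation*}
and hence $a$ is not stable at $5$.
\end{example}

\subsection{Main results}

Given a $2$-sequence $a$ at $p$, define $p$-adic integers
\begin{equation}\label{eq:wt}
w_n=\frac{a_n-a_{n/p}}{n^2},\qquad t_n=\sum_{\substack{i+j=n\\ i,j\ge1}}w_i\,(a_j+a_{j/p}).
\end{equation}
Our first theorem, proved in \S\ref{sec:criteria}, shows that these two sequences govern all the framings at once.

\begin{thm}\label{thm:criterion}
Let $p\ge5$, and let $a$ be a $2$-sequence at $p$.
\begin{enumerate}
\item For $\nu\in\Z$, the framing $a^{(\nu)}$ is a $3$-sequence at $p$ if and only if
\begin{equation*}
2w_n\equiv\nu t_n \bmod n\Z_p\qquad\text{for all }n\ge1.
\end{equation*}
\item The following conditions are equivalent.
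\begin{enumerate}
\item The sequence $a$ is stable at $p$.
\item There are integers $\nu_1\not\equiv\nu_2\bmod p$ such that $a^{(\nu_1)}$ and $a^{(\nu_2)}$ are $3$-sequences at $p$.
\item For all $n\ge1$, both $w_n$ and $t_n$ lie in $n\Z_p$.
\end{enumerate}
\item If $a$ is stable at $p$, then so is each of its framings. Moreover, for all $\lambda\in\Z_p$ and all integers $h\ge1$, the numbers $[x^{hn}]F(x)^{\lambda n}$ form a $3$-sequence at $p$.
\end{enumerate}
\end{thm}

In (c), the condition on $w_n$ says that $a$ is itself a $3$-sequence at $p$. The condition on $t_n$ is a congruence of Wolstenholme type, whose first case is
\begin{equation}\label{eq:firstcase}
\sum_{i=1}^{p-1}\frac{a_ia_{p-i}}{i^2}\equiv0\bmod p.
\end{equation}
For rational $A(x)$, M\"uller \cite[\S1]{Mu} had already reduced stability to congruences for weighted harmonic sums of this kind.

The Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}{k}^2$ illustrate the criterion. They form a $3$-sequence at every $p\ge5$ \cite{Cos}. For $1\le n\le6$ their residues modulo $7$ are $5,3,3,3,5,1$, and the sum in \eqref{eq:firstcase} is $2$ modulo $7$. So they are not stable at $7$.

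Our method also applies at the primes $2$ and $3$, with a bounded loss. This gives a dichotomy for improved integrality.

\begin{thm}\label{thm:dichotomy}
A $2$-sequence $a$ has improved integrality either in at most one framing or in every framing. More precisely, let $\gamma$ be a positive multiple of $12$, and suppose that $\gamma a^{(\nu_1)}$ and $\gamma a^{(\nu_2)}$ are $3$-sequences. Then $\gamma(\nu_1-\nu_2)a^{(\nu)}$ is a $3$-sequence for all $\nu\in\Z$.
\end{thm}

The remaining results, proved in \S\ref{sec:examples}, apply the criterion to three families. The first is built from factorial ratios. Let $e_1,\ldots,e_M$ and $f_1,\ldots,f_N$ be positive integers with $\sum e_i=\sum f_j$ and $N>M$, and assume that
\begin{equation}\label{eq:Q}
Q_n=\frac{(e_1n)!\cdots(e_Mn)!}{(f_1n)!\cdots(f_Nn)!}
\end{equation}
is an integer for every $n\ge1$. Put $f=\lcm(f_1,\ldots,f_N)$.

\begin{thm}\label{thm:factorial}
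Let $u$ be a sequence of integers, and let $a_n=Q_nu_n$.
\begin{enumerate}
\item If $p\ge5$ does not divide $f$ and $u$ is a $3$-sequence at $p$, then $a$ is stable at $p$.
\item If $u$ is a $3$-sequence, then $a$ is a $2$-sequence, and $24f\,a^{(\nu)}$ is a $3$-sequence for all $\nu\in\Z$.
\end{enumerate}
\end{thm}

Taking $u_n=1$, we see that $(kn)!/n!^k$ and $\binom{2n}{n}^k$, with $k\ge2$, are stable at all $p\ge5$. The Ap\'ery numbers become stable at all $p\ge5$ once they are multiplied by $\binom{2n}{n}$. The following consequence was conjectured by Bala \cite[A377217]{OEIS}.

\begin{cor}\label{cor:bala}
Let $B(x)=1+x+2x^2+14x^3+127x^4+\cdots$ be the series defined by $[x^n]B(x)^{6n}=(3n)!/n!^3$. For all positive integers $g$ and $h$, the numbers $[x^{hn}]B(x)^{gn}$ form a $3$-sequence at every $p\ge5$.
\end{cor}

For factorial ratios, each summand of $t_n$ is divisible by $n$. In our second family, where $a_n$ is a sum of cubes of divisors, the divisibility comes from cancellation between summands.

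\begin{thm}\label{thm:product}
Let $\alpha,\beta\in\Z$, and let $a$ be the sequence with
\begin{equation*}
F(x)=\prod_{k\ge1}\frac{(1+x^k)^{\beta k^2}}{(1-x^k)^{\alpha k^2}}.
\end{equation*}
Then $a$ is stable at every $p\ge7$. If $\alpha\equiv\beta\bmod5$, it is also stable at $5$.
\end{thm}

When $\alpha=\beta=1$, the numbers $[x^n]F(x)^n$ are $2,24,236,2432,25752,\ldots$. Bala \cite[A380582]{OEIS} conjectured that they satisfy supercongruences modulo $p^3$ for $p\ge5$. Theorem~\ref{thm:product} gives \eqref{eq:local} for this sequence with $s=3$ and all $m$ and $r$.

The third family consists of periodic sequences. Let $p\ge5$ and $p\nmid m$. For $\xi\in\mu_m$ with $\xi\ne1$, put
\begin{equation}\label{eq:dilog}
D(\xi)=\lim_{r\to\infty}\frac{1}{1-\xi^{p^r}}\sum_{\substack{0<k<p^r\\ p\nmid k}}\frac{\xi^k}{k^2},
\end{equation}
and set $D(1)=0$. The limit is a value of the modified $p$-adic dilogarithm of Coleman \cite{Col}. Its existence is checked in Lemma~\ref{lem:dilog}.

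\begin{thm}\label{thm:periodic}
Let $p\ge5$ and $p\nmid m$. Let $a$ be a sequence of integers with $F(x)=\prod_{\zeta\in\mu_m}(1-\zeta x)^{-c_\zeta}$, where $c_\zeta\in\Z$. Then $a$ is stable at $p$ if and only if
\begin{equation}\label{eq:dilogcond}
\sum_{\zeta\in\mu_m}c_\zeta D(\zeta/\eta)=0\qquad\text{for every }\eta\in\mu_m\text{ with }c_\eta\ne0.
\end{equation}
If \eqref{eq:dilogcond} fails and $\nu\neq0$, then no nonzero integer multiple of $a^{(\nu)}$ is a $3$-sequence at $p$.
\end{thm}

Theorem~1.1 of the preprint \cite{Mu} asserts that a $2$-sequence with rational $A(x)$ is stable at every $p\ge5$ not dividing its period, with no further condition. Example~\ref{ex:trinomial} shows that this is false. The weighted Wolstenholme congruence \cite[Thm.~1.2]{Mu} used in its proof fails for the same sequence at $n=p=5$. Condition \eqref{eq:dilogcond} is the missing hypothesis.

By the last part of Theorem~\ref{thm:periodic}, the sequence of Example~\ref{ex:trinomial} has improved integrality in exactly one framing. On the other hand, we check in Example~\ref{ex:six} that \eqref{eq:dilogcond} holds for
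\begin{equation}\label{eq:six}
F=(1-x)^{\alpha}(1+x)^{\beta}\qquad\text{and}\qquad F=(1-x)^{3\alpha}(1+x)^{2\alpha}(1-x^3)^{\beta}\qquad(\alpha,\beta\in\Z).
\end{equation}

\section{Methods}

Theorems~\ref{thm:criterion} and \ref{thm:dichotomy} come from a single local statement that is valid at every prime. We formulate it over unramified extensions of $\Z_p$, so that it also covers the sequences of algebraic numbers considered in \cite{SVW,Mu}.

\subsection{Sequences over an unramified ring}

Let $R$ be the ring of integers of a finite unramified extension $K$ of $\Q_p$, and let $\phi$ be the Frobenius automorphism of $K$. For a sequence $a$ in $K$, set $\tilde a_n=\phi(a_{n/p})$, which is $0$ when $p\nmid n$. For $G=\sum g_nx^n$, set $\widetilde G=\sum\phi(g_n)x^{pn}$.

\begin{definition}
A sequence $a$ in $R$ is an \emph{$s$-sequence over $R$} if $a_n-\tilde a_n\in n^sR$ for all $n\ge1$.
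\end{definition}

For $R=\Z_p$ this is the notion of an $s$-sequence at $p$. When $a$ is a $2$-sequence over $R$, we define
\begin{equation*}
W=\sum_{n\ge1}w_nx^n=\sum_{n\ge1}\frac{a_n-\tilde a_n}{n^2}x^n,\qquad T=\sum_{n\ge1}t_nx^n=W\,(A+\widetilde A).
\end{equation*}
These series lie in $xR[[x]]$, and the notation agrees with \eqref{eq:wt}. Comparing coefficients gives
\begin{equation}\label{eq:derivatives}
\theta W=L-\widetilde L/p,\qquad\theta^2W=A-\widetilde A,\qquad\theta(\widetilde L/p)=\widetilde A.
\end{equation}
From now on we allow any $\nu\in\Z_p$ in \eqref{eq:framing}.

\subsection{General results}

Fix $\nu\in\Z_p$ and an integer $h\ge1$. Put
\begin{equation}\label{eq:b}
b_n=[x^{hn}]\,\frac{\exp(\nu nL)-1}{\nu},
\end{equation}
where the quotient means $nL$ if $\nu=0$. When $h=1$ we have $b=a^{(\nu)}$. For $n$ divisible by $p$, put
\begin{equation*}
E_n=x^{-hn}\exp\big(\nu n\widetilde L/p\big).
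\end{equation*}
The theorem of \cite{SVW} is about the divisibility of $b_n-\tilde b_n$ by $n^2$. The next proposition computes the quotient modulo $n$.

\begin{proposition}\label{prop:key}
Let $a$ be a $2$-sequence over $R$. For every $n$ divisible by $p$,
\begin{equation*}
12\,(b_n-\tilde b_n)\equiv6n^2\CT\big[E_n\,(2hW-\nu T)\big]\bmod n^3R.
\end{equation*}
\end{proposition}

The series $2hW-\nu T$ does not depend on $n$, and it is linear in $(h,\nu)$. When $h=1$, the factor $E_n$ can be removed by a triangularity argument, with the following outcome.

\begin{thm}\label{thm:local}
Let $a$ be a $2$-sequence over $R$, let $\nu\in\Z_p$ and let $\gamma\in12\Z_p$. Then $\gamma a^{(\nu)}$ is a $3$-sequence over $R$ if and only if
\begin{equation*}
\frac{\gamma}{2}\,(2w_n-\nu t_n)\in nR\qquad\text{for all }n\ge1.
\end{equation*}
\end{thm}

For $p\ge5$ we may take $\gamma=1$.

\section{Criteria for stability}\label{sec:criteria}

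\subsection{Auxiliary lemmas}

The first two lemmas are standard.

\begin{lem}\label{lem:dwork}
If $a$ is a $1$-sequence over $R$ and $\lambda\in\Z_p$, then $\exp(\lambda L)\in R[[x]]$.
\end{lem}

\begin{proof}
By the Dieudonn\'e--Dwork lemma (see \cite[Lem.~1]{Dw} and \cite[Prop.~7]{SVW}), a series $G\in xK[[x]]$ satisfies $\exp G\in R[[x]]$ if and only if $G-\widetilde G/p\in R[[x]]$. For $G=\lambda L$, the $n$-th coefficient of $G-\widetilde G/p$ is $\lambda(a_n-\tilde a_n)/n$, which lies in $R$.
\end{proof}

\begin{lem}\label{lem:group}
For every sequence $a$ in a field of characteristic $0$, we have $(a^{(\nu)})^{(\nu')}=a^{(\nu+\nu')}$.
\end{lem}

\begin{proof}
Put $y=x\exp(-\nu L(x))$. By Lagrange inversion \cite[\S5.4]{St}, the coefficient of $y^n$ in $L(x)$ is $n^{-1}[x^{n-1}]L'(x)\exp(\nu nL(x))$. This equals $a^{(\nu)}_n/n$, so
\begin{equation*}
L(x)=\sum_{n\ge1}\frac{a_n^{(\nu)}}{n}y^n.
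\end{equation*}
In other words, framing re-expands $L$ in the variable $y$. A second framing re-expands it in the variable $y\exp(-\nu'L(x))=x\exp(-(\nu+\nu')L(x))$.
\end{proof}

Now let $a$ be a $2$-sequence over $R$, and let $p\mid n$. The series $x^{hn}E_n$ is obtained from $\exp(\nu(n/p)L)$ by the operation $G\mapsto\widetilde G$. By Lemma~\ref{lem:dwork} and \eqref{eq:derivatives},
\begin{equation}\label{eq:E}
E_n\in x^{-hn}\big(1+xR[[x]]\big),\qquad\theta E_n=n\,(\nu\widetilde A-h)\,E_n.
\end{equation}
The first half of the next lemma rests on the same divisibility as \cite[Prop.~1.3]{Mu}.

\begin{lem}\label{lem:triangular}
Let $G=\sum_{k\ge1}g_kx^k\in R[[x]]$. If $g_k\in kR$ for all $k$, then $\CT[E_nG]\in nR$ for all $n$ divisible by $p$. When $h=1$, the converse holds as well.
\end{lem}

\begin{proof}
Since $\CT[\theta(x^kE_n)]=0$, we deduce from \eqref{eq:E} that
\begin{equation}\label{eq:parts}
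k\CT[x^kE_n]=-\CT[x^k\,\theta E_n]\in nR.
\end{equation}
This gives the first assertion.

For the converse, we prove that $g_n\in nR$ by induction on $n$. If $p\nmid n$, then $nR=R$. If $p\mid n$, then the first part of \eqref{eq:E} with $h=1$ gives
\begin{equation*}
g_n=\CT[E_nG]-\sum_{k<n}g_k\CT[x^kE_n].
\end{equation*}
The first term lies in $nR$ by assumption. The others lie in $nR$ by \eqref{eq:parts} and the induction hypothesis.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

As $\phi$ fixes $\nu$, we have
\begin{equation*}
\tilde b_n=[x^{hn}]\,\frac{\exp(\nu n\widetilde L/p)-1}{\nu}.
\end{equation*}
Subtracting this from \eqref{eq:b} and writing $L=\widetilde L/p+\theta W$, we obtain the finite sum
\begin{equation}\label{eq:expansion}
b_n-\tilde b_n=\sum_{k\ge1}\frac{\nu^{k-1}n^k}{k!}\CT\big[E_n(\theta W)^k\big].
\end{equation}
Every constant term in \eqref{eq:expansion} belongs to $R$.

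Suppose that $k\ge3$. From $\ord_p(k!)\le\lfloor(k-1)/(p-1)\rfloor$ we get $\ord_p(k!)\le k-3+\ord_p(12)$, on checking the cases $p=2$, $p=3$ and $p\ge5$ separately. Since $p\mid n$, it follows that $12n^k/k!\in n^3\Z_p$. These terms therefore do not contribute.

For $k=1$, integration by parts and \eqref{eq:E} give
\begin{equation}\label{eq:k1}
\CT[E_n\,\theta W]=-\CT[W\,\theta E_n]=n\CT\big[E_nW(h-\nu\widetilde A)\big].
\end{equation}
For $k=2$, we take constant terms in
\begin{equation*}
\theta\big(E_nW\,\theta W\big)=(\theta E_n)\,W\,\theta W+E_n(\theta W)^2+E_nW(A-\widetilde A).
\end{equation*}
The coefficients of $\theta E_n$ are divisible by $n$, so
\begin{equation}\label{eq:k2}
\CT\big[E_n(\theta W)^2\big]\equiv-\CT\big[E_nW(A-\widetilde A)\big]\bmod nR.
\end{equation}
Inserting \eqref{eq:k1} and \eqref{eq:k2} in \eqref{eq:expansion}, we find
\begin{equation*}
12\,(b_n-\tilde b_n)\equiv6n^2\CT\Big[E_nW\big(2h-2\nu\widetilde A-\nu(A-\widetilde A)\big)\Big]\bmod n^3R.
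\end{equation*}
The series multiplying $E_n$ is $2hW-\nu T$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}

Take $h=1$, so that $b=a^{(\nu)}$. By \eqref{eq:framing} and Lemma~\ref{lem:dwork}, every $b_n$ lies in $R$. Hence $\gamma b$ is a $3$-sequence over $R$ if and only if $\gamma(b_n-\tilde b_n)\in n^3R$ for all $n$ divisible by $p$.

Let $G=\frac{\gamma}{2}(2W-\nu T)$, which lies in $xR[[x]]$. Multiplying the congruence of Proposition~\ref{prop:key} by $\gamma/12\in\Z_p$, we get
\begin{equation*}
\gamma(b_n-\tilde b_n)\equiv n^2\CT[E_nG]\bmod n^3R.
\end{equation*}
So the condition is that $\CT[E_nG]\in nR$ whenever $p\mid n$. By Lemma~\ref{lem:triangular}, this holds if and only if $[x^n]G\in nR$ for all $n$. \qed

\subsection{Proofs of Theorems~\ref{thm:criterion} and \ref{thm:dichotomy}}

The first part of Theorem~\ref{thm:criterion} is Theorem~\ref{thm:local} with $R=\Z_p$ and $\gamma=1$.

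In the second part, (a) clearly implies (b), and (c) implies (a) by the first part. Assume (b). Subtracting the two congruences supplied by the first part gives $(\nu_1-\nu_2)t_n\in n\Z_p$. Hence $t_n\in n\Z_p$, and then $w_n\in n\Z_p$. This is (c).

For the third part, suppose that $a$ is stable at $p$. Its framings are then stable by Lemma~\ref{lem:group}. The numbers $[x^{hn}]F^{\lambda n}$ lie in $\Z_p$ by Lemma~\ref{lem:dwork}, and they equal $\lambda b_n$, where $b$ is given by \eqref{eq:b} with $\nu=\lambda$. By (c), the first half of Lemma~\ref{lem:triangular} applies to $G=2hW-\lambda T$. Proposition~\ref{prop:key} now shows that $b_n-\tilde b_n\in n^3\Z_p$ whenever $p\mid n$. This completes the proof of Theorem~\ref{thm:criterion}.

To prove Theorem~\ref{thm:dichotomy}, fix any prime $p$. By Theorem~\ref{thm:local}, $\frac\gamma2(2w_n-\nu_it_n)\in n\Z_p$ for $i=1,2$. In view of the identity
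\begin{equation*}
(\nu_1-\nu_2)(2w_n-\nu t_n)=(\nu-\nu_2)(2w_n-\nu_1t_n)+(\nu_1-\nu)(2w_n-\nu_2t_n),
\end{equation*}
the condition of Theorem~\ref{thm:local} holds for $\nu$, with $\gamma(\nu_1-\nu_2)$ in place of $\gamma$. Thus $\gamma(\nu_1-\nu_2)a^{(\nu)}$ is a $3$-sequence at every prime. \qed

\section{Examples}\label{sec:examples}

\subsection{Valuations of factorial ratios}

With $Q_n$ as in \eqref{eq:Q}, let $\Delta(y)=\sum_i\lfloor e_iy\rfloor-\sum_j\lfloor f_jy\rfloor$. This function has period $1$, and Legendre's formula reads
\begin{equation}\label{eq:legendre}
\ord_p(Q_n)=\sum_{k\ge1}\Delta(n/p^k).
\end{equation}
By Landau's criterion \cite{La}, the integrality of all the $Q_n$ implies that $\Delta\ge0$ everywhere.

\begin{lem}\label{lem:jacobsthal}
If $p\mid n$, then $Q_n/Q_{n/p}\in1+\frac{n^3}{12}\Z_p$. In particular, this quotient is a $p$-adic unit.
\end{lem}

\begin{proof}
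We use the congruence of Jacobsthal and Kazandzidis, in the form of \cite[Lem.~5.1]{Str}. For integers $k>l>0$, it states that
\begin{equation*}
\binom{pk}{pl}\Big/\binom{k}{l}\equiv\varepsilon\bmod\frac{p^3kl(k-l)}{12}\Z_p,
\end{equation*}
where $\varepsilon=-1$ if $p=2$, $k$ is even and $l$ is odd, and $\varepsilon=1$ in all other cases.

Take $l=n/p$ and $k=jl$ with $j\ge2$. Then $\binom{jn}{n}/\binom{jn/p}{n/p}$ lies in the multiplicative group $1+\frac{n^3}{12}\Z_p$. The sign is harmless, since this group is $1+2\Z_2$ whenever $\varepsilon=-1$. Finally, $(en)!/n!^e=\prod_{j=2}^e\binom{jn}{n}$, and $Q_n$ is a quotient of products of such numbers because $\sum e_i=\sum f_j$.
\end{proof}

\begin{lem}\label{lem:carries}
If $i,j\ge1$ and $i+j=n$, then $n$ divides $f\,i\,Q_iQ_j$.
\end{lem}

\begin{proof}
Fix $p$, and let $k$ satisfy $\ord_p(fi)<k\le\ord_p(n)$. Put $y=i/p^k$. Then $j/p^k\equiv-y\bmod1$, and none of $f_1y,\ldots,f_Ny$ is an integer. The quantity $\lfloor z\rfloor+\lfloor-z\rfloor$ is $0$ for integers $z$ and $-1$ otherwise. Therefore
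\begin{equation*}
\Delta(i/p^k)+\Delta(j/p^k)=\Delta(y)+\Delta(-y)\ge N-M\ge1.
\end{equation*}
As $\Delta\ge0$, formula \eqref{eq:legendre} gives $\ord_p(Q_iQ_j)\ge\ord_p(n)-\ord_p(fi)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:factorial} and Corollary~\ref{cor:bala}}

Let $p$ be any prime at which $u$ is a $3$-sequence. For $p\mid n$ we have
\begin{equation}\label{eq:split}
a_n-a_{n/p}=Q_{n/p}\Big(\big(Q_n/Q_{n/p}-1\big)u_n+(u_n-u_{n/p})\Big).
\end{equation}
By Lemma~\ref{lem:jacobsthal}, it follows that
\begin{equation}\label{eq:wbound}
w_n\in\frac{nQ_n}{12}\Z_p,\qquad a_n+a_{n/p}\in Q_n\Z_p.
\end{equation}
Both inclusions hold trivially when $p\nmid n$.

We first check that $a$ is a $2$-sequence at $p$, that is, $w_n\in\Z_p$ for all $n$. This is clear if $p\nmid n$. If $p\mid n$, it follows from \eqref{eq:wbound}, unless $p=2$, $n\equiv2\bmod4$ and $Q_n$ is odd. In that case we use
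\begin{equation*}
\frac{(2k)!}{2^kk!}=1\cdot3\cdots(2k-1)\equiv(-1)^{\lfloor k/2\rfloor}\bmod4,
\end{equation*}
which yields $Q_n/Q_{n/2}\equiv(-1)^{\Delta(n/4)}\bmod4$. Since $Q_n$ is odd, \eqref{eq:legendre} forces $\Delta(n/4)=0$. So \eqref{eq:split} is divisible by $4$, and $w_n\in\Z_2$.

Next, by \eqref{eq:wbound}, the summand $w_i(a_j+a_{j/p})$ of $t_n$ lies in $\frac{1}{12}iQ_iQ_j\Z_p$. Together with Lemma~\ref{lem:carries}, this gives
\begin{equation*}
12w_n\in n\Z_p,\qquad12f\,t_n\in n\Z_p.
\end{equation*}
If $p\nmid6f$, these inclusions are condition (c) of Theorem~\ref{thm:criterion}, which proves the first part of Theorem~\ref{thm:factorial}. For arbitrary $p$, they give the condition of Theorem~\ref{thm:local} with $\gamma=24f$, which proves the second part.

For Corollary~\ref{cor:bala}, let $a_n=(3n)!/n!^3$ and $p\ge5$. We have just shown that $a$ is stable at $p$. Define a sequence $a'$ by $B^6=\exp(\sum_n a'_nx^n/n)$. The definition of $B$ says that the first framing of $a'$ is $a$, so $a'=a^{(-1)}$ by Lemma~\ref{lem:group}. Hence $a'$ is stable at $p$. The corollary follows from the third part of Theorem~\ref{thm:criterion}, applied to $a'$ with $\lambda=g/6\in\Z_p$. \qed

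\subsection{Sums of inverse squares}

In the rest of the paper $p\ge5$. We need a variant of Wolstenholme's congruence.

\begin{lem}\label{lem:wolstenholme}
Let $p\mid n$, and let $\chi\colon\Z\to\Z$ have period $2$. Then
\begin{equation*}
\sum_{\substack{0<k<n\\ p\nmid k}}\frac{\chi(k)}{k^2}\in n\Z_p.
\end{equation*}
\end{lem}

\begin{proof}
We work modulo $p^r$, where $r=\ord_p(n)$. Suppose first that $\chi=1$. The sum is then a multiple of $\Sigma=\sum k^{-2}$, taken over the units modulo $p^r$. Replacing $k$ by $2k$ shows that $\Sigma\equiv\Sigma/4$, so $\Sigma\equiv0$.

It remains to treat the sum over even $k$. If $n$ is even, this is a quarter of the full sum for $n/2$. If $n$ is odd, the map $k\mapsto n-k$ exchanges the two parities, so it is congruent to half of the full sum for $n$. In both cases it vanishes modulo $p^r$.
\end{proof}

Let $p\nmid m$. For $\xi\in\mu_m$, put $S_n(\xi)=\sum_{0<k<n,\ p\nmid k}\xi^k/k^2$, an element of $\Z_p[\mu_m]$.

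\begin{lem}\label{lem:dilog}
The limit \eqref{eq:dilog} exists. For all $\xi\in\mu_m$, all $r\ge1$ and all $n$ divisible by $p^r$,
\begin{equation}\label{eq:Sn}
S_n(\xi)\equiv(1-\xi^n)D(\xi)\bmod p^r.
\end{equation}
Moreover, $D(\xi^{-1})=-D(\xi)$, and $D(\xi)+D(-\xi)=\frac12D(\xi^2)$ if $\xi^2\ne1$.
\end{lem}

\begin{proof}
For $\xi=1$, \eqref{eq:Sn} is a case of Lemma~\ref{lem:wolstenholme}. Let $\xi\ne1$, so that $1-\xi^{p^r}$ is a unit. Cutting the range of summation into blocks of length $p^r$, we find
\begin{equation*}
S_n(\xi)\equiv(1-\xi^n)\,\frac{S_{p^r}(\xi)}{1-\xi^{p^r}}\bmod p^r.
\end{equation*}
The case $n=p^{r+1}$ shows that the $r$-th and $(r+1)$-th terms of the sequence in \eqref{eq:dilog} agree modulo $p^r$. So the limit exists and \eqref{eq:Sn} holds.

The substitution $k\mapsto n-k$ gives $S_n(\xi)\equiv\xi^nS_n(\xi^{-1})\bmod p^r$. Selecting the even indices gives $S_{2n}(\xi)+S_{2n}(-\xi)=\frac12S_n(\xi^2)$. We take $n=p^r$ in these two relations, apply \eqref{eq:Sn} in $\Z_p[\mu_{2m}]$, and let $r\to\infty$. This yields the two functional equations.
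\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}

Let $\psi(u)=\alpha-(-1)^u\beta$. Taking the logarithm of $F$, we find that $a_n=\sum_{ku=n}k^3\psi(u)$. Since $p$ is odd, $a_{n/p}$ is the part of this sum with $p\mid u$. Hence
\begin{equation*}
w_n=\sum_{\substack{ku=n\\ p\nmid u}}\frac{k\,\psi(u)}{u^2}\in n\Z_p,\qquad
t_n=\sum_{\substack{ku+lv=n\\ p\nmid u}}\psi(u)\psi(v)\,\frac{kl^3}{u^2}\,\big(1+1_{p\mid v}\big),
\end{equation*}
where all variables are positive integers. By Theorem~\ref{thm:criterion}, it suffices to show that $t_n\equiv0\bmod p^r$ when $r=\ord_p(n)\ge1$. All congruences below are modulo $p^r$.

Let $\mathcal B$ be the set of quadruples $(k,l,u,v)$ of positive integers with $ku+lv=n$ and $p\nmid\gcd(u,v)$. For each of them there is a unique $\tau\in\Z/p^r\Z$ with
\begin{equation}\label{eq:tau}
l\equiv\tau u,\qquad k\equiv-\tau v.
\end{equation}
If $p\nmid u$, then $kl^3/u^2\equiv-\tau^4uv$. The involution $\iota\colon(k,l,u,v)\mapsto(l,k,v,u)$ of $\mathcal B$ replaces $\tau$ by $-\tau$, and exchanges the conditions $p\mid u$ and $p\mid v$. So the terms with $p\mid v$, which are counted twice in $t_n$, account for the missing terms with $p\mid u$. We obtain
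\begin{equation}\label{eq:tsym}
t_n\equiv-\sum_{\mathcal B}\tau^4\,\psi(u)\psi(v)\,uv.
\end{equation}

We evaluate \eqref{eq:tsym} by Liouville's method for convolutions of divisor sums, in the form given by Skoruppa \cite{Sk}. The method applies because its basic bijection preserves $\tau$. Define
\begin{equation*}
H(u,v,z)=\psi(v)\psi(z)u^2+\psi(u)\psi(z)v^2+\psi(u)\psi(v)z^2.
\end{equation*}
This function is symmetric, and even in each variable. Since $\psi(u+v)=\psi(v-u)$,
\begin{equation}\label{eq:H}
H(u,v,u+v)-H(u,v,v-u)=4\psi(u)\psi(v)\,uv.
\end{equation}
The map $(k,l,u,v)\mapsto(k-l,l,u,u+v)$ is a bijection from the elements of $\mathcal B$ with $k>l$ onto those with $v>u$. It leaves $\tau$ unchanged, by \eqref{eq:tau}. Using this bijection and $\iota$, we get
\begin{equation*}
\sum_{\mathcal B,\ k\ne l}\tau^4H(u,v,u+v)\equiv\sum_{\mathcal B,\ u\ne v}\tau^4H(u,v,v-u).
\end{equation*}
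Thus \eqref{eq:tsym} and \eqref{eq:H} leave only boundary terms:
\begin{equation}\label{eq:boundary}
-4t_n\equiv\sum_{\mathcal B,\ k=l}\tau^4H(u,v,u+v)-\sum_{\mathcal B,\ u=v}\tau^4H(u,u,0).
\end{equation}

In the first sum, fix the divisor $k$ of $n$, and put $d=n/k=u+v$. Then $\tau d\equiv l-k=0$. If $p\nmid d$, this gives $\tau\equiv0$. If $p\mid d$, then $p\nmid uv$ and $\tau\equiv k/u\equiv-k/v$. The terms with this value of $k$ then add up to
\begin{equation*}
2k^4\psi(d)\sum_{\substack{0<u<d\\ p\nmid u}}\frac{\psi(d-u)}{u^2},
\end{equation*}
which lies in $kd\,\Z_p=n\Z_p$ by Lemma~\ref{lem:wolstenholme}. So the first sum in \eqref{eq:boundary} vanishes.

In the second sum, fix the divisor $u$ of $n$, which is prime to $p$, and put $d=n/u=k+l$. Here $p^r\mid d$ and $\tau\equiv l/u$. The terms with this value of $u$ add up to
\begin{equation*}
\frac{2\psi(0)\psi(u)}{u^2}\sum_{0<l<d}l^4=\frac{2\psi(0)\psi(u)}{u^2}\cdot\frac{d(d-1)(2d-1)(3d^2-3d-1)}{30}.
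\end{equation*}
This is divisible by $p^r$ if $p\ge7$, and also if $p=5$ divides $\psi(0)=\alpha-\beta$. In these cases $t_n\equiv0$. \qed

\subsection{Proof of Theorem~\ref{thm:periodic}}

We have $a_n=\sum_\zeta c_\zeta\zeta^n$. The Frobenius automorphism of $\Z_p[\mu_m]$ fixes the integer $a_n$ and sends $\zeta$ to $\zeta^p$, so $a_{pn}=a_n$. Thus $w_n=0$ if $p\mid n$, and $w_n=a_n/n^2$ otherwise. In particular, $w_n\in n\Z_p$ for all $n$.

Write $\Lambda_\eta$ for the left-hand side of \eqref{eq:dilogcond}. If $r\ge1$ and $p^r\mid n$, then Lemma~\ref{lem:dilog} gives
\begin{equation}\label{eq:tperiodic}
t_n=\sum_{\zeta,\eta}c_\zeta c_\eta\,\eta^nS_n(\zeta/\eta)\equiv\sum_{\zeta,\eta}c_\zeta c_\eta(\eta^n-\zeta^n)D(\zeta/\eta)=2\sum_\eta c_\eta\Lambda_\eta\,\eta^n\bmod p^r.
\end{equation}
The last equality uses $D(\eta/\zeta)=-D(\zeta/\eta)$. If \eqref{eq:dilogcond} holds, then $t_n\in n\Z_p$ for all $n$, and $a$ is stable at $p$ by Theorem~\ref{thm:criterion}.

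Conversely, suppose that $\gamma a^{(\nu)}$ is a $3$-sequence at $p$ for some nonzero integers $\gamma$ and $\nu$. Theorem~\ref{thm:local} gives $\gamma\nu t_n\in n\Z_p$ for all $n$. Taking $n=p^rj$ in \eqref{eq:tperiodic}, we obtain
\begin{equation*}
\sum_\eta\gamma\nu\,c_\eta\Lambda_\eta\,\big(\eta^{p^r}\big)^j\equiv0\bmod p^r\qquad(1\le j\le m).
\end{equation*}
The map $\eta\mapsto\eta^{p^r}$ permutes $\mu_m$, and $m$ is a $p$-adic unit. Fourier inversion therefore gives $\gamma\nu\,c_\eta\Lambda_\eta\equiv0\bmod p^r$ for each $\eta$. Since $r$ is arbitrary, $c_\eta\Lambda_\eta=0$, which is \eqref{eq:dilogcond}. \qed

\begin{example}\label{ex:six}
We verify \eqref{eq:dilogcond} for the two series in \eqref{eq:six}. In both cases $c_\zeta=c_{\zeta^{-1}}$, so the oddness of $D$ gives $\Lambda_{\eta^{-1}}=-\Lambda_\eta$. In particular $\Lambda_1=\Lambda_{-1}=0$, which disposes of the first series.

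For the second, let $\omega$ be a primitive cube root of unity. Here $c_1=-3\alpha-\beta$, $c_{-1}=-2\alpha$ and $c_\omega=c_{\omega^2}=-\beta$. Lemma~\ref{lem:dilog} gives $D(\omega^2)=-D(\omega)$ and $D(-\omega^2)=\frac32D(\omega)$. Therefore
\begin{equation*}
\Lambda_\omega=c_1D(\omega^2)+c_{-1}D(-\omega^2)+c_{\omega^2}D(\omega)=\big((3\alpha+\beta)-3\alpha-\beta\big)D(\omega)=0,
\end{equation*}
and $\Lambda_{\omega^2}=0$ as well.
\end{example}

\end{document}
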